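# Lifetime of a Josephson junction locked to a drive of finite linewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lifetime of the phase-locked rotation of a weakly damped Josephson junction whose ac drive has a diffusing phase. The logarithm of the lifetime is obtained as a quadrature, and the formula is proved for the full stochastic equation, including the passage through the separatrix. It covers thermal noise, dc bias, higher steps and drive amplitudes up to the Bessel regime. The linewidth acts in two ways: it shakes the trapping potential, and its Lorentzian tail heats the junction. The first effect gives an activation energy that saturates with the amplitude. This replaces the linearly growing expression of Filatrella, Malomed and Pagano, which turns out to be incorrect even for a weak drive. The second effect makes the activation energy pass through a maximum and then fall as the inverse amplitude. Such a maximum was seen in their simulations and left unexplained.

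## 1. Introduction

A damped pendulum can be kept in steady rotation by a torque of zero mean, if the rotation frequency is a multiple of the torque's frequency. In a Josephson junction these states are the zero-crossing steps used in voltage standards [2, 3]. In the usual units the junction obeys

$$
\ddot\theta+\alpha\dot\theta+\sin\theta=i+\epsilon\cos\varphi+j(t),\qquad \varphi=\omega t+\psi(t).\tag{1}
$$

Here $i$ is the dc bias, and $\dot\psi$ and $j$ are independent Gaussian white noises,

$$
\langle\dot\psi(t)\dot\psi(t')\rangle=2\Omega\,\delta(t-t'),\qquad \langle j(t)j(t')\rangle=2\alpha T\,\delta(t-t').
$$

The $n$-th step has mean voltage $n\omega$, and either noise gives it a finite lifetime $\aleph$.

For thermal noise, the activation energy follows from a reduction to a tilted washboard [4, 5]. The linewidth problem was posed by Filatrella, Malomed and Pagano [1], for $n=1$ and $i=T=0$. Their perturbative result has the form

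$$
\ln\aleph\simeq c(\omega)\,\frac{\alpha\epsilon}{\Omega}\,\Delta(\epsilon_{\rm thr}/\epsilon),\qquad
\Delta(s)=2\left(\sqrt{1-s^2}-|s|\arccos|s|\right),\tag{2}
$$

where $\epsilon_{\rm thr}$ is the locking threshold [6]. This grows almost linearly with $\epsilon$. Their simulations showed instead a maximum near $\epsilon=4\epsilon_{\rm thr}$, whose origin they left open.

Several related problems have been studied. Weak-damping activation energies were obtained by averaging over quasienergy orbits by Dykman and Krivoglaz [7]. Carmeli and Nitzan [8] considered escape from a static well under a phase-diffusing force. Energy diffusion in a well shaken by rf phase noise is familiar in accelerator physics [9], and the first of our two diffusion terms is of that type. Lingala, Namachchivaya and Pavlyukevich [10] treated escape from a resonance zone under additive noise, using the arrival of an averaged energy at the saddle level as the criterion. Phase slips of noisy overdamped junctions are discussed in [11]. We know of no work that corrects Eq. (2) or explains the maximum.

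In section 2 we transform Eq. (1) to variables adapted to the resonance. Section 3 gives the lifetime formula, Eq. (12), and the precise sense in which it holds. Section 4 proves it by the perturbed-test-function method [12], with a construction that works across the separatrix and for arbitrarily weak noise. In section 5 we derive the saturation and the maximum and compare with Ref. [1].

## 2. Transformation to the resonance variables

We first remove the linear response to the drive. Put $A=\epsilon/(\omega\sqrt{\omega^2+\alpha^2})$, and shift $\varphi$ by a constant so that the drive reads $A\omega(\omega\sin\varphi-\alpha\cos\varphi)$. In the variables $u=\theta+A\sin\varphi$ and $v=\dot\theta+A\omega\cos\varphi$, the noiseless equation is

$$
\dot u=v,\qquad \dot v=-\alpha v+i-\sin(u-A\sin\varphi),\qquad\dot\varphi=\omega .
$$

The noise adds $\Omega\,\mathcal N^2+\alpha T\,\partial_v^2$ to the generator of the process. Here $\mathcal N$ is the derivative in $\varphi$ at fixed $\theta$ and $\dot\theta$,

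$$
\mathcal N=\partial_\varphi+A\cos\varphi\,\partial_u-A\omega\sin\varphi\,\partial_v .
$$

Next let $u=\Theta(\vartheta,I)$, $v=P(\vartheta,I)$ define action-angle variables for the rotations of the free pendulum, with energy $H_0(I)$. In terms of the complete elliptic integrals $\mathsf K,\mathsf E$ of modulus $k$,

$$
\Theta=2\,{\rm am}(\mathsf K\vartheta/\pi;k),\qquad H_0'=\pi/(k\mathsf K),\qquad I=4\mathsf E/(\pi k).
$$

Rescaling the velocity by $I$ shows that, away from the pendulum's separatrix,

$$
\Theta-\vartheta,\quad P/I-1,\quad H_0/I^2-\tfrac12\quad\text{are smooth in }(\vartheta,I^{-2})\text{ and vanish at }I^{-2}=0.\tag{3}
$$

The resonant action $I_0$ is given by $H_0'(I_0)=n\omega$. We write $h=H_0''(I_0)>0$. The first sine coefficient of $\sin\Theta(\vartheta,I_0)$ is $c_1=4n^2\omega^2Q/(1+Q^2)$, where $Q$ is the nome. Both $h$ and $c_1$ tend to 1 as $\omega\to\infty$. Define

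$$
\Lambda=c_1|J_n(A)|,\quad s=\frac{\alpha I_0-i}{\Lambda},\quad \nu=\sqrt{\Lambda h},\quad \mu=\frac\nu\omega,\quad \gamma=\frac\alpha\nu .\tag{4}
$$

Thus $\Lambda$ is the half-width of the step, $s$ is the position on the step, and $\nu$ sets the frequency of slow oscillations about the locked state.

Fix $n\ge1$, $C_0$, $N$ and $s_0<1$. Throughout we assume

$$
\omega\ge C_0^{-1},\quad 0<A\le C_0,\quad |J_n(A)|\ge A/C_0,\quad |s|\le s_0,\quad \mu^N\le\alpha\omega/\Lambda\le C_0.\tag{5}
$$

Then $\Lambda\asymp A$, $I_0\asymp\omega$, $i=O(A)$ and $\mu^{N+1}\lesssim\gamma\lesssim\mu$. The small parameter is $\mu\asymp\sqrt\epsilon/\omega^2$. It is small for a weak drive at fixed frequency, which is the case considered in [1]. It is also small at high frequency for every $A\le C_0$.

The resonance variables are

$$
x=\vartheta-n\varphi,\qquad y=(I-I_0)\sqrt{h/\Lambda},\qquad \tau=\nu t,
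$$

with $x$ shifted by $\pi$ if $J_n(A)<0$. We write $z=(x,y)$ and $X_H=H_y\partial_x-H_x\partial_y$. An overbar denotes the average over $\varphi$ at fixed $z$. Estimates hold on compact sets of $z$, and those in this section hold with any fixed number of derivatives in $z$ and $\varphi$.

**The drift.** Since the transformation is canonical, $P\,d\Theta=I\,d\vartheta+d\Xi$, where $\Xi$ is periodic in $\vartheta$ and $O(1/I)$. The friction field $-\alpha v\partial_v$ therefore equals $-\alpha I\partial_I$ plus the field of the Hamiltonian $\alpha\Xi$. In the time $\tau$ the drift is exactly

$$
\mathcal L_0=\mu^{-1}\partial_\varphi+X_H-\gamma y\partial_y,\tag{6}
$$

where, up to terms independent of $z$,

$$
\Lambda H=H_0(I)-n\omega I+(\alpha I_0-i)x+\left[\cos\Theta-\cos(\Theta-A\sin\varphi)\right]+\alpha\Xi-i(\Theta-\vartheta).
$$

By (3), the first two terms give $\Lambda[y^2/2+O(\mu)]$. The bracket and the last two terms are $O(A)$, and setting $I=I_0$ in them costs $O(A\mu)$. The last two terms then have averages independent of $x$.

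Before any shift of $x$, the average of the bracket is $-c_1J_n(A)\cos x+O(A^2/\omega^2)$. Indeed, the difference between the average and the leading term is smooth in $(A,I_0^{-2})$. It vanishes at $I_0^{-2}=0$ by Bessel's integral. It vanishes to second order at $A=0$ by the definition of $c_1$.

Hence $H$ is bounded and, up to a constant,

$$
\overline H=E+O(\mu),\qquad E=\tfrac12y^2+V(x),\qquad V=\cos x_c-\cos x+s(x-x_c),\tag{7}
$$

where $x_c=-\arcsin s$.

**The noise.** We have $\partial_u=P_I\partial_\vartheta-P_\vartheta\partial_I$ and $\partial_v=-\Theta_I\partial_\vartheta+\Theta_\vartheta\partial_I$. Put $\lambda=A^2\omega^2/(2\Lambda)$ and note that $A=O(\mu\sqrt\lambda)$. Then (3) gives

$$
\mathcal N=\partial_\varphi-n\partial_x-\sqrt{2\lambda}\,\sin\varphi\,\partial_y+O\big(\mu\sqrt{1+\lambda}\big),\qquad
\partial_v=\sqrt{h/\Lambda}\,\big[\Theta_\vartheta(\vartheta,I_0)\,\partial_y+O(\mu)\big].
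$$

Since $P=H_0'\Theta_\vartheta$, we have $\overline{\Theta_\vartheta^2}=I_0/(n\omega)$. The averaged diffusion coefficients are therefore

$$
D_x=n^2\Omega,\qquad D_y=\lambda\Omega+\frac{\alpha T}{\Lambda}\,\frac{hI_0}{n\omega}.\tag{8}
$$

Set $D=D_x+D_y$, $p=D_x/D$, $\sigma=D/\alpha$ and $\eta=\gamma\sigma$. The exact generator is

$$
\mathcal L=\mathcal L_0+\eta\,(\mathcal V_1^2+\mathcal V_2^2),\qquad \mathcal V_1=\sqrt{\Omega/D}\;\mathcal N,\quad \mathcal V_2=\sqrt{\alpha T/D}\;\partial_v .\tag{9}
$$

The fields $\mathcal V_j$ are bounded, and their $z$-components $a_j$ satisfy

$$
\sum_j\overline{a_ja_j^{\mathsf T}}={\rm diag}(p,1-p)+O(\mu).\tag{10}
$$

## 3. Energy balance and the lifetime of the locked state

The potential $V$ has a well of depth $\Delta(s)$, with curvature $q=\sqrt{1-s^2}$ at the bottom. In the $z$-plane the well lies within $|x-x_c|\le\pi$, $|y|\le2$. For its orbit of energy $e$ define

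$$
\kappa_s(e)=\frac{\oint V'^2\,d\tau}{\oint y^2\,d\tau}=\frac{\iint\cos x\,dx\,dy}{\iint dx\,dy}.\tag{11}
$$

The double integrals run over the interior of the orbit. The equality follows from $\oint V'^2d\tau=\oint V''y^2d\tau$. The two forms together show that $\kappa_s(e)$ is positive and jointly continuous for $|s|\le s_0$ and $0\le e\le\Delta(s)$, with $\kappa_s(0)=q$.

On an orbit, friction removes energy at the mean rate $\alpha\langle y^2\rangle$. The energy diffuses with coefficient $D_x\langle V'^2\rangle+D_y\langle y^2\rangle$. Integrating the ratio of the two suggests the exponent

$$
\boxed{\;S=\alpha\int_0^{\Delta(s)}\frac{de}{D_x\,\kappa_s(e)+D_y}\;}\tag{12}
$$

This argument is only a motivation. It ignores the failure of averaging at the separatrix, and the accumulation of small errors over exponentially long times.

To state the result, fix any $L$ with $\pi<L<2\pi$. Let $t_*$ be the first time at which $|x-x_c|=L$ or $|y|=L$. By then the phase has slipped, or the voltage has left the step, well beyond the boundary of the well. Put $\aleph=\mathbb E\,t_*$.

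**Theorem.** *Assume (5). For small $\mu$, the noiseless equation (1) has an asymptotically stable periodic rotation with mean voltage $n\omega$, close to $z=(x_c,0)$. Start the noisy system on this rotation. Along every sequence of parameter values with $\mu\to0$ and $S/\ln(1/\mu)\to\infty$,*

$$
\frac{\ln(\alpha\aleph)}{S}\to1,\qquad \frac{\ln(\alpha t_*)}{S}\to1\quad\text{in probability}.
$$

The condition on $S$ says that the exponent dominates the logarithm of any power of $\mu$. There is no lower limit on the noise. The theorem thus includes the usual activation energy, for which the noise is sent to zero first.

## 4. Two-sided bounds on the lifetime

It suffices to consider subsequences along which $s$ and $p$ converge. In this section $s$, $p$, $V$, $E$ and $\Delta$ denote the limiting values, so (7) and (10) hold with errors $o(1)$. Put

$$
R(e)=\frac1{p\,\kappa_s(e)+1-p},\qquad S_*=\int_0^\Delta R\,de .
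$$

Then $\sigma S\to S_*$. The hypotheses imply $\sigma\to0$ and $\sigma\ln(1/\eta)\to0$.

Let $\mathcal B$ be a closed box slightly larger than the one defining $t_*$, of half-width less than $2\pi$, with no critical point of $E$ on its boundary. The critical points $z_l$ in $\mathcal B$ are the centre $z_0$ and one or two saddles. Let $d(z)$ be the distance to this set. Positive constants $c$ and $C$ may change from line to line and do not depend on the position in the sequence.

### 4.1. Removal of the fast phase

**Lemma 1.** *There is a change of $z$, periodic in $\varphi$ and $o(1)$-close to the identity with its derivatives, after which*

$$
\mathcal L_0=\mu^{-1}\partial_\varphi+X,\qquad X=X_K-\gamma y\partial_y+o(\gamma d).\tag{13}
$$

*Here $K=K(z)$ equals $E+o(1)$ with its derivatives, $\nabla K(z_l)=0$ and $K(z_0)=0$. The $\mathcal V_j$ remain bounded and satisfy (10) with error $o(1)$. The circle $z=z_0$ is an asymptotically stable orbit of $\mathcal L_0$.*

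*Proof.* The map over one drive period is $z\mapsto z+2\pi\mu[X_E(z)+o(1)]$ in $C^1$. Each $z_l$ is a nondegenerate zero of $X_E$. The implicit function theorem therefore gives periodic orbits $z_l+\delta_l(\varphi)$ with $\delta_l=o(1)$. By (6), the derivatives of $\delta_l$ are $O(\mu)$. The orbit near $z_0$ has nonreal multipliers with product $e^{-2\pi\gamma\mu}<1$, so it is asymptotically stable.

Now change variables by the time-one flow of a small Hamiltonian $G(z,\varphi)$, with $\varphi$ frozen. This preserves area. The planar part of the drift thus keeps its divergence $-\gamma$, and the form (6) persists. The new Hamiltonian is

$$
H-\mu^{-1}\partial_\varphi G+O\big(\|G\|\,(1+\mu^{-1}\|\partial_\varphi G\|)\big),\tag{14}
$$

with a finite loss of derivatives in the norms.

First take $G$ equal, near each $z_l$, to the linear function that generates translation by $\delta_l(\varphi)$, and cut it off smoothly. Then $G=o(1)$ and $\partial_\varphi G=O(\mu)$. By (14), $H$ stays bounded and $\overline H=E+o(1)$. The periodic orbits now sit at the points $z_l$. These have $y=0$, so $\nabla H(z_l,\varphi)=0$ for all $\varphi$.

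Next apply the standard averaging step [13]. If $H-\overline H=O(\mu^r)$ with $r\ge0$, take $G=\mu\int_0^\varphi(H-\overline H)\,d\varphi$. By (14), the oscillating part becomes $O(\mu^{r+1})$, and $\overline H$ changes by $O(\mu^{r+1})$. Since $\nabla G(z_l,\varphi)=0$, the $z_l$ remain stationary. After $N+2$ steps, put $K=\overline H-\overline H(z_0)$. The remaining field is $O(\mu^{N+2}d)=o(\gamma d)$.

All these changes are $o(1)$ with their derivatives, which gives the claim about the $\mathcal V_j$. ∎

### 4.2. Averaging across the separatrix

For a smooth function $\rho(e)$ define

$$
F=\rho(E)^2\left[pV'^2+(1-p)y^2\right]-\rho(E)\,y^2 .
$$

On each orbit of the well, including the separatrix, (11) gives

$$
\oint F\,d\tau=\rho\,(\rho/R-1)\oint y^2d\tau .\tag{15}
$$

For $s=0$ the separatrix consists of two connections. By symmetry, (15) holds on each of them.

Near a saddle $(x_l,0)$ we use $\xi_\pm=y\pm\sqrt q\,(x-x_l)$ and $Z=\xi_+^2-\tfrac12\xi_-^2$. There

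$$
X_EZ=2\sqrt q\,\big(\xi_+^2+\tfrac12\xi_-^2\big)+O(d^3)\ge c\,d^2 .\tag{16}
$$

**Lemma 2.** *If $\rho>R$ on $[0,\Delta]$, there is a smooth $\chi(z)$ with $\nabla\chi(z_l)=0$ and $F+X_E\chi\ge c\,d^2$ on $\mathcal B$. If $0<\rho<R$ on $[0,\Delta]$, there is such a $\chi$ with $F+X_E\chi\le-c\,d^2$.*

*Proof.* We prove the first statement. The second follows in the same way from $-F$. We begin by constructing a solution $\chi_e$ near a single level set $\mathcal B\cap\{E=e\}$.

Suppose the level contains the centre. The linearized flow there is a rotation in suitable coordinates. A quadratic $\chi_e$ therefore replaces the quadratic part of $F$ by its rotational mean. That mean is positive definite because $\rho(0)>R(0)$. Near a saddle on the level, take $\chi_e$ to be a large multiple of $Z$, and use (16) and $F=O(d^2)$.

It remains to define $\chi_e$ along the regular orbits of the level so that $F+d\chi_e/d\tau>0$. There are three cases.

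* On a closed orbit of the well this is possible because $\oint F\,d\tau>0$.
* On a separatrix connection of the well, $\chi_e$ is already prescribed near both ends. It can be interpolated over the middle segment if the integral of $F$ over that segment, plus the prescribed increment of $\chi_e$, is positive. As the end neighbourhoods shrink, this sum tends to the positive integral (15).
* Every other orbit leaves $\mathcal B$, because it is unbounded or passes over the centre of another well. Cutting it outside $\mathcal B$ removes any matching condition, and $\chi_e$ may increase along it as steeply as needed.

Extend $\chi_e$ smoothly off the level. By compactness, $F+X_E\chi_e\ge c\,d^2$ holds in $\mathcal B$ on a band $|E-e|<\delta_e$ that contains no other critical level.

Finitely many bands cover $\mathcal B$. Take a subordinate partition of unity $\beta_r(E)$ and put $\chi=\sum_r\beta_r(E)\chi_{e_r}$. Since $X_E\beta_r(E)=0$, the inequality survives. Also $\nabla\chi(z_l)=0$, because $\nabla E(z_l)=0$. ∎

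### 4.3. The test function

For any smooth $f$, Eq. (9) gives

$$
\mathcal L\,e^{f/\sigma}=\frac\gamma\sigma\,\mathcal G[f]\,e^{f/\sigma},\qquad \mathcal G[f]=\gamma^{-1}\mathcal Lf+\sum_j(\mathcal V_jf)^2 .\tag{17}
$$

Let $\Phi(e)=\int_0^e\rho$, and take $\chi$ from Lemma 2 with $\chi(z_0)=0$. Define

$$
\Gamma=\sum_j\left[(\mathcal V_j\Phi(K))^2+\sigma\,\mathcal V_j^2\Phi(K)\right],\qquad
\tilde\chi=\int_0^\varphi(\overline\Gamma-\Gamma)\,d\varphi,
$$

$$
f=\Phi(K)+\gamma\chi+\gamma\mu\tilde\chi .
$$

The function $\tilde\chi$ is periodic in $\varphi$. Both $\tilde\chi$ and $\partial_\varphi\tilde\chi$ are $O(d^2+\sigma)$, and $\nabla\tilde\chi=O(d+\sigma)$.

Lemma 1 gives $X=X_E+o(d)$ and $\nabla K=\nabla E+o(d)$. Using also $X_K\Phi(K)=0$, we find

$$
\gamma^{-1}\mathcal L_0f=-\rho(E)y^2+X_E\chi+\overline\Gamma-\Gamma+o(d^2+\sigma),
$$

$$
\sum_j\left[(\mathcal V_jf)^2+\sigma\mathcal V_j^2f\right]=\Gamma+o(d^2+\sigma).
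$$

Adding these and evaluating $\overline\Gamma$ with (10) yields

$$
\mathcal G[f]=F+X_E\chi+\sigma m+o(d^2+\sigma),\qquad m=\sum_j\overline{\mathcal V_j^2\Phi(K)} .\tag{18}
$$

The function $m$ is bounded. Near the centre it equals $\rho(0)(pq+1-p)+O(d)+o(1)$, so it is bounded below by a positive constant there. We also note that $\mathcal V_jf=O(d+\eta)$.

### 4.4. The lower bound

Take $0<\rho<R$ and a small $\delta>0$. Let $\mathcal U$ be the part of the well with $E\le\Delta-\delta$. The process must leave $\mathcal U$ before time $t_*$. By (18) and Lemma 2,

$$
\mathcal G[f]\le-c\,d^2+C\sigma\quad\text{on }\mathcal U .
$$

Thus $w=e^{f/\sigma}$ has $\mathcal Lw\le0$ except where $d^2\le C\sigma$. That part of $\mathcal U$ is a neighbourhood of the centre in which $f\le C\sigma$, so $w$ is bounded there. Hence $\mathcal Lw\le C\gamma$ throughout $\mathcal U$.

On $\partial\mathcal U$ we have $f=\Phi(\Delta-\delta)+o(1)$. Dynkin's formula, stopped on $\partial\mathcal U$ or at $\tau=\nu t$, gives

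$$
{\rm Prob}(t_*\le t)\le C\,(1+\alpha t)\exp\left[-\frac{\Phi(\Delta-\delta)-o(1)}{\sigma}\right].\tag{19}
$$

We may take $\Phi(\Delta-\delta)$ arbitrarily close to $S_*$. This proves the lower bounds for both $t_*$ and $\aleph$.

### 4.5. The upper bound

Now take $\rho\ge0$ with compact support, $\rho>R$ on $[0,\Delta]$, and $\int_{\mathbb R}\rho\le S_*+\delta$. By (18), $\mathcal G[f]\ge c\sigma$ except possibly very near a saddle, where $m$ can be negative. We repair this with a local term.

Near a saddle $z_l$, let $m_Z(\varphi)$ be the value of $\sum_j\mathcal V_j^2Z$ at $z_l$. By (10), $\overline{m_Z}\to pq+1-p\ge q$. Put

$$
\tilde Z=Z+\eta\mu\int_0^\varphi(\overline{m_Z}-m_Z)\,d\varphi .
$$

By (13) and (16), in a small fixed neighbourhood of $z_l$,

$$
\mathcal L\tilde Z\ge c\,(d^2+\eta),\qquad |\tilde Z|\le C(d^2+\eta),\qquad|\mathcal V_j\tilde Z|\le C(d+\eta).
$$

Let $g(r)=\eta\,{\rm arsinh}(\delta_1r/\eta)$ with a small fixed $\delta_1>0$. It satisfies $\eta|g''|\le\delta_1g'$ and $g'\ge\delta_1\eta/(\eta+\delta_1|r|)$. Therefore

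$$
\mathcal L\,g(\tilde Z)=g'\,\mathcal L\tilde Z+\eta g''\sum_j(\mathcal V_j\tilde Z)^2\ \ge\ c\,g'\,(d^2+\eta)\ \ge\ c\,\eta .\tag{20}
$$

Moreover $g(\tilde Z)=O(\eta\ln(1/\eta))$.

Let $\beta(z)\ge0$ be a cutoff supported in this neighbourhood and equal to 1 near the saddle. Put $\zeta=M\beta\,g(\tilde Z)$, summed over the saddles, where $M$ is a constant. Then

$$
\mathcal G[f+\zeta]-\mathcal G[f]\ \ge\ \gamma^{-1}\mathcal L\zeta-2\sum_j|\mathcal V_jf|\,|\mathcal V_j\zeta| .
$$

By (20), the terms in which $\beta$ is not differentiated contribute at least

$$
M\beta\,g'\,(d^2+\eta)\,(c/\gamma-C)\ \ge\ cM\beta\sigma .
$$

The other terms are $O(M\sigma\ln(1/\eta))=o(1)$. They are supported where $d$ is bounded below, so the term $c\,d^2$ from Lemma 2 absorbs them.

Choose $M$ with $cM>\sup|m|+1$. Then $\mathcal G[f+\zeta]\ge c\sigma$ on all of $\mathcal B$.

For $w=e^{(f+\zeta)/\sigma}$, Eq. (17) now gives $\mathcal Lw\ge c\gamma\min w$, with extrema taken over $\mathcal B$ and all $\varphi$. The range of $f+\zeta$ has length at most $S_*+\delta+o(1)$. By Dynkin's formula,

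$$
\alpha\aleph\le C\,\frac{\max w}{\min w}\le C\exp\left[\frac{S_*+\delta+o(1)}{\sigma}\right].\tag{21}
$$

Markov's inequality gives the corresponding bound in probability. Since $\delta$ is arbitrary, (19) and (21) prove the theorem. ∎

## 5. Dependence on the drive amplitude

For $n=1$ and $T=0$, Eq. (12) gives the activation energy

$$
\Omega S=\alpha\,\mathcal W(s,\lambda),\qquad \mathcal W(s,\lambda)=\int_0^{\Delta(s)}\frac{de}{\kappa_s(e)+\lambda}.
$$

The area average of $V'=\sin x+s$ inside an orbit vanishes. The averages of $\cos x$ and $\sin x$ are thus $\kappa_s$ and $-s$, which forces $\kappa_s\le q$. Consequently

$$
\frac{\Delta}{q+\lambda}\le\mathcal W(s,\lambda)\le\frac\Delta\lambda .\tag{22}
$$

For $s=0$, substitute $\sin(x/2)=r\sqrt{e/2}$ in (11). This gives $\kappa_0=1-e\langle r^2\rangle$, with weight $\sqrt{(1-r^2)/(1-er^2/2)}$ on $[-1,1]$. Increasing $e$ moves this weight toward larger $|r|$, so $\langle r^2\rangle$ grows from $1/4$ at $e=0$ to $1/3$ at $e=2$. Hence

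$$
4\ln2\le\mathcal W(0,0)\le3\ln3 .\tag{23}
$$

In the three limits below, the noise is taken weak enough for the theorem to apply.

**Weak drive.** Let $i=0$ and $\alpha\to0$, with $\omega$ and $b=\epsilon/\epsilon_{\rm thr}>1$ fixed. The threshold $\epsilon_{\rm thr}=\alpha I_0(1+Q^2)/(2Q)$ is the one used in [1]. Then $s\to1/b$ and $\lambda\to0$, so

$$
\Omega\ln(\alpha\aleph)=\alpha\,\mathcal W(1/b,0)\,[1+o(1)].\tag{24}
$$

This depends on the frequency only through $b$. By (23), as $b$ grows it saturates at a value between $2.77\alpha$ and $3.30\alpha$.

In the same limit, Eq. (2) gives an activation energy of order $\alpha^2$, which is too small by a factor of order $\alpha$. The discrepancy does not come from the escape criterion. Collapse to zero voltage, the criterion of [1], occurs after $t_*$, so the bound (19) applies to it as well.

The error can be traced to the change of time $t\to t+\psi/\omega$ made in [1]. This generates a term proportional to $\ddot\psi\,\dot\theta$ in the acceleration. That term was omitted, and it carries the leading effect of the noise.

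**Amplitudes of the order of the critical current.** Let $i=0$ and $\omega\to\infty$, with $\epsilon$ and $\epsilon_{\rm thr}=2\alpha\omega^3$ fixed. Then $s\to\epsilon_{\rm thr}/\epsilon$ and $\lambda\to\epsilon$, so

$$
\Omega\ln(\alpha\aleph)=\alpha\,\mathcal W(\epsilon_{\rm thr}/\epsilon,\epsilon)\,[1+o(1)].\tag{25}
$$

By (22), this function of $\epsilon$ is positive above threshold, tends to zero at threshold, and behaves as $2\alpha/\epsilon$ for large $\epsilon$. It therefore has a maximum at a finite amplitude. The maximum occurs while $A\to0$, so it is unrelated to the maximum of the Bessel function.

For large $\epsilon_{\rm thr}$, the bounds (22) show that $\epsilon_{\rm thr}\mathcal W\to s\Delta(s)$ uniformly. The position of the maximum then tends to the root of $\sqrt{1-s^2}=2s\arccos s$, that is, to $b\approx2.54$.

The simulations of [1] with $\omega=2$ and $\alpha=0.01$ have $\epsilon_{\rm thr}\approx0.16$. This frequency is not large, so the following comparison is only an estimate. Replacing $\kappa_s$ by a constant $\bar\kappa$ puts the maximum at

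$$
\bar\kappa\,s^2\arccos s=\epsilon_{\rm thr}\left(\sqrt{1-s^2}-2s\arccos s\right).
$$

For $\bar\kappa$ between $1/3$ and $1$, the range of $\kappa_0$, this gives $b$ between about 3.5 and 4.6. Ref. [1] reports $b\approx4$.

Ref. [1] also quotes the slopes $0.00031$ and $0.0012$ at $\epsilon=0.2$ and $0.5$. Their ratio is 3.9. The lower bound in (22) gives the ratio 3.6, whereas Eq. (2) gives 16. However, if the slopes are read as $d\ln\aleph/d(1/\Omega)$, both lie below (25) by a factor of six or more. We do not account for this difference in absolute size.

**The Bessel regime.** Let $\omega\to\infty$ at fixed $A$, for any $n$, $i$ and $T$ allowed by (5). Then $D_x/D_y\to0$, and

$$
\ln(\alpha\aleph)=\frac{|J_n(A)|\,\Delta(s)}{T_{\rm eff}}\,[1+o(1)],\qquad T_{\rm eff}=T+\frac{\Omega\,\epsilon^2}{2\alpha\omega^2}.\tag{26}
$$

At $\Omega=0$ this is the known thermal result [4, 5].

The extra temperature has a simple origin. The drive has the correlation function $\tfrac12\epsilon^2e^{-\Omega|t|}\cos\omega t$. Its spectral density at low frequency is $\epsilon^2\Omega/\omega^2$, and this adds to the thermal density $2\alpha T$. The heating grows as $\epsilon^2$, while the barrier grows at most as $\epsilon$. This is why the activation energy in (25) eventually decreases.

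## 6. Conclusions

Equation (12) gives the lifetime exponent of a step under phase noise and thermal noise, and it has been proved for the unaveraged equation (1). It replaces the estimate (2) and produces a maximum in the amplitude dependence, of the kind reported in [1].

For voltage standards, Eq. (26) shows that a Lorentzian linewidth matters once $\Omega$ reaches $2\alpha\omega^2T/\epsilon^2$. Well above that value, the most stable amplitude at the step centre maximizes $|J_n(A)|/A^2$ over the admissible range, instead of $|J_n(A)|$. The heating comes from the far tail of the line, so filtering the source should reduce it. The shaking term $D_x$ comes from offsets of order $\nu$ from the carrier and would survive a broad filter.

The theorem determines the exponent of the first loss of lock, and not its prefactor. It excludes the edges of the step and the zeros of $J_n$. It also does not explain the early maximum that Ref. [1] found with purely thermal noise at $\omega=2$. In the limit $\mu\to0$ the thermal barrier has no such feature.
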